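\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfS}{\overleftarrow{\mathfrak{S}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\bigl\langle #1,\, #2\bigr\rangle}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\Rt}{Rt}

\title{Double Edelman--Greene positivity from Monk's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

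\begin{document}

\begin{abstract}
Lam, Lee and Shimozono showed that the double Edelman--Greene coefficients are
sums of products of certain differences $y_i-y_j$, and Anderson bounded the
number of times a difference is repeated in a product.
Chou and Yu gave the first combinatorial formula displaying both properties,
using bumpless pipedreams, increasing chains and a Pieri rule.
We give a new formula with the same properties and a short proof.
The proof uses only divided differences and Monk's rule:
each specialized variable is slid past the unspecialized ones in two stages,
chosen so that every factor produced has the correct sign.
\end{abstract}

\maketitle

\section{Introduction}

We prove Anderson's refined positivity of the double Edelman--Greene
coefficients by a short induction, which also produces a manifestly positive
combinatorial formula.
This gives a simpler solution, in full generality, of the problem solved by
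Chou and Yu~\cite{CY}.

\subsection*{From back stable Schubert functions to the coefficients}
Write $S_\Z$ for the group of permutations of $\Z$ that move finitely many
integers. Let $\cR$ be the polynomial ring over $\Q$ in the algebraically
independent elements
\[
x_i,\ y_i\quad(i\in\Z),\qquad\quad p_r:=\sum_{i\le 0}(x_i^r-y_i^r)\quad(r\ge1).
\]
The \emph{back stable double Schubert functions} $\bfS_w$, for $w\in S_\Z$, are
a $\Q[\y]$-basis of $\cR$ constructed by Lam, Lee and Shimozono~\cite{LLS}.
If $w_\lambda$ is the $0$-Grassmannian permutation of a partition $\lambda$,
then $\bfS_{w_\lambda}$ is the \emph{double Schur function}
$s_\lambda(\x\|\y)$. These functions form a $\Q[\y]$-basis of
$\Q[\y][p_1,p_2,\dots]$.

Let $\eta$ be the $\Q[\y]$-algebra endomorphism of $\cR$ that fixes every $p_r$
and sends every $x_i$ to $y_i$.
The \emph{double Stanley function} $F_w$ and the
\emph{double Edelman--Greene coefficients} $j^w_\lambda(\y)$ are defined by
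\[
F_w(\x\|\y):=\eta\,\bfS_w=\sum_\lambda j^w_\lambda(\y)\,s_\lambda(\x\|\y).
\]
At $\y=0$ one obtains the nonnegative integers studied in~\cite{EG,LS}.

\subsection*{Positivity of the coefficients}
Following~\cite{GHY}, we say that a factor $y_i-y_j$ has
\[
\text{\emph{type 1} if } 0<i<j,\qquad
\text{\emph{type 2} if } i<j\le0,\qquad
\text{\emph{type 3} if } j\le 0<i.
\]
By~\cite[Theorem~4.22]{LLS}, each $j^w_\lambda(\y)$ is a sum of products of such
factors. Anderson sharpened this by an equivariant transversality argument.
We state his result in the form used in~\cite{CY}.

\begin{thm}[\cite{And}]\label{T: Anderson}
Every $j^w_\lambda(\y)$ is a sum of products of factors of types 1, 2 and 3,
where no product repeats a factor of type 1 or 2, and no product uses a factor
of type 3 more than twice.
\end{thm}

\begin{prob}\label{Pb: main}
Prove Theorem~\ref{T: Anderson} by exhibiting such a sum, indexed by explicit
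combinatorial objects.
\end{prob}

Gregory, Hamaker and Yu~\cite{GHY} solved Problem~\ref{Pb: main} for
vexillary $w$, and Chou and Yu~\cite{CY} solved it for all $w$.
The latter proof cuts bumpless pipedreams into pieces, puts the trapezoidal
pieces in bijection with increasing chains, reorders the steps of those chains
by Samuel's Pieri rule~\cite{Sam}, and then divides out a common factor.
Our formula is indexed by different objects, and its proof needs none of these
steps.

\subsection*{Halving the specialization}
Let $\eta_+$ send $x_i$ to $y_i$ for $i>0$ and fix the other generators
of $\cR$. Define $c^w_v\in\Q[\y]$ by
\[
\eta_+\bfS_w=\sum_{v\in S_\Z}c^w_v\,\bfS_v .
\]
Let $\neg$ be the automorphism of $S_\Z$ given by $(\neg w)(i)=1-w(1-i)$, and let
$\omega$ be the ring involution of $\Q[\y]$ with $\omega(y_i)=-y_{1-i}$.
Since $\omega(y_i-y_j)=y_{1-j}-y_{1-i}$, it exchanges types 1 and 2 and
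preserves type~3. In \S\ref{S: Halving} we check that
\begin{equation}\label{EQ: halving}
j^w_\lambda(\y)=\sum_{\sigma\in S_\Z}
c^w_\sigma\;\omega\bigl(c^{\neg\sigma}_{\neg w_\lambda}\bigr).
\end{equation}
So it is enough to solve the following problem.

\begin{prob}\label{Pb: half}
Write $c^w_v$ as an explicit sum of products of distinct factors of types 1
and~3.
\end{prob}

This reduction is due to Chou and Yu, who obtain it from their horizon cut.
From here on the two proofs differ.

\subsection*{Slides and routes}
We think of setting $x_n=y_n$ as inserting the constant $y_n$ into the list
$x_1,x_2,\dots$. A constant placed far enough to the right has no effect, so we
slide $y_n$ to the right, one place at a time, and record each move by Monk's
rule. Done all at once, this produces factors $y_n-y_j$ with $0<j<n$, which have
the wrong sign. We therefore slide $y_n$ only as long as the factors have
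type~3, remove $y_1,\dots,y_{n-1}$ by induction, and then finish the slide.
The second stage now produces only factors of type~1.

The record of this process is called a \emph{route}.
It is a sequence of chains in the Bruhat order, and it carries a weight.
In Definition~\ref{D: route} we define the finite set $\Rt(v,w)$ of routes from
$v$ to $w$.

\begin{thm}\label{T: main}
For $v,w\in S_\Z$ we have $c^w_v=\sum_{A\in\Rt(v,w)}\wt(A)$, and each $\wt(A)$ is
a product of distinct factors of types 1 and 3. Consequently, for every
partition $\lambda$,
\begin{equation}\label{EQ: main}
j^w_\lambda(\y)=\sum_{\sigma\in S_\Z}\ \sum_{A\in\Rt(\sigma,w)}\
\sum_{B\in\Rt(\neg w_\lambda,\neg\sigma)}\wt(A)\;\omega(\wt(B)),
\end{equation}
and this is a finite sum of the kind described in Theorem~\ref{T: Anderson}.
\end{thm}

\subsection*{Related work}
Maps that insert a constant among the variables go back to Bergeron and
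Sottile~\cite{BS}. For the constant $0$, the one-place relation
in~\eqref{EQ: relations} is used by Nadeau, Spink and Tewari~\cite{NST}.
Other equivariant positivity results are proved by rewriting divided difference
functionals in~\cite{BGNST,ST}.
Corollary~\ref{C: full slide} is a variant of Samuel's rule for pulling one
variable out of a double Schubert polynomial~\cite{Sam,Sam2}.
The sorting step in a slide is a form of descent-cycling~\cite{Knu}, and applying
Monk's rule at a position where no signs occur is the idea behind
transition~\cite{LS}.
The new ingredients are the two-stage order of the slides and the bound in
Proposition~\ref{P: positive}(b), which makes that order work.

\section{Background}

\subsection*{Permutations}
Let $\tau_{i,j}$ exchange $i$ and $j$, and put $s_i:=\tau_{i,i+1}$.
We call $w(j)$ the value of $w$ in position $j$, so that right multiplication
acts on positions.
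Let $\ell(w)$ be the number of inversions of $w$, and let
$\Des(w):=\{i: w(i)>w(i+1)\}$.
We write $v\tau_{i,j}\lessdot v$ if $\ell(v\tau_{i,j})=\ell(v)-1$.
A product $w=u_1\cdots u_r$ is \emph{length-additive} if
$\ell(w)=\sum_i\ell(u_i)$, and we then write $w\doteq u_1\cdots u_r$.

The \emph{shift} $w^{+m}$ is defined by $w^{+m}(i+m)=w(i)+m$, so
$s_i^{+m}=s_{i+m}$. For a finite set $J=\{j_1<\dots<j_r\}$, put
$s_J:=s_{j_r}\cdots s_{j_1}$.

Given $v\in S_\Z$ and $k\in\Z$, let $\bar v$ be obtained from $v$ by arranging
$v(k),v(k+1),\dots$ in increasing order. Then $v\doteq\bar v\pi$, where $\pi$
fixes all integers less than $k$. We call this the \emph{$k$-sorting} of $v$.

\subsection*{Divided differences}
The reflection $s_i$ acts on $\cR$ by exchanging $x_i$ and $x_{i+1}$.
Thus it fixes $p_r$ if $i\ne0$, while $s_0p_r=p_r+x_1^r-x_0^r$.
Put $\partial_if:=(f-s_if)/(x_i-x_{i+1})$.
A composite $\partial_{a_1}\cdots\partial_{a_r}$ vanishes unless the word
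$s_{a_1}\cdots s_{a_r}$ is reduced. In that case it depends only on the
product $v$ of the word, and is denoted $\partial_v$.
Let $\epsilon\colon\cR\to\Q[\y]$ be the $\Q[\y]$-algebra map with
$\epsilon(p_r)=0$ and $\epsilon(x_i)=y_i$.
We use the functions $\bfS_w$ only through their standard characterization.

\begin{thm}[{\cite[\S4]{LLS}}]\label{T: LLS}
The $\bfS_w$ form a $\Q[\y]$-basis of $\cR$, and
$\epsilon\bfS_w=\delta_{w,\id}$. Moreover, $\partial_i\bfS_w$ equals
$\bfS_{ws_i}$ if $i\in\Des(w)$ and equals $0$ otherwise.
\end{thm}

Hence $\partial_z\bfS_w=\bfS_u$ if $w\doteq uz$, and $\partial_z\bfS_w=0$ if
there is no such $u$. It follows that
\[
\pair{v}{f}:=\epsilon\,\partial_vf
\]
is the coefficient of $\bfS_v$ in $f$.
Also, a polynomial that is symmetric in infinitely many variables involves none
of them. So for $n\ge0$,
\begin{equation}\label{EQ: free}
\text{if $\Des(w)\subset\Z_{\le n}$, then $\bfS_w$ involves no $x_i$ with $i>n$.}
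\end{equation}

\subsection*{Monk's rule}
We need the following sign-free case of Monk's rule (see~\cite{Mac}).
For completeness we include the usual proof.

\begin{lem}\label{L: Monk}
Suppose that $v(j)<v(i)$ for all $i>j$. Then for $t\in\Q[\y]$ and $f\in\cR$,
\[
\pair{v}{(t-x_j)f}=(t-y_{v(j)})\pair{v}{f}
+\sum_{i<j,\ v\tau_{i,j}\lessdot v}\pair{v\tau_{i,j}}{f}.
\]
\end{lem}

\begin{proof}
Take a reduced word $v=s_{a_1}\cdots s_{a_r}$. Move $t-x_j$ to the left through
$\partial_{a_1}\cdots\partial_{a_r}$ by the Leibniz rule
$\partial_a(gf)=(s_ag)\,\partial_af+(\partial_ag)f$.
This gives $(t-x_{v(j)})\partial_v$, plus one term for each $q$ in which
$\partial_{a_q}$ is omitted.
Put $z=s_{a_{q+1}}\cdots s_{a_r}$, $b=z^{-1}(a_q)$ and $c=z^{-1}(a_q+1)$.
As $q$ varies, the pair $b<c$ runs once through the inversions of $v$.
The $q$th term has coefficient
$\partial_{a_q}(t-x_{z(j)})=\delta_{j,c}-\delta_{j,b}$.
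Its word has product $v\tau_{b,c}$, and is reduced exactly when
$v\tau_{b,c}\lessdot v$.
By hypothesis no inversion has $b=j$. Now apply $\epsilon$.
\end{proof}

\section{Halving the specialization}\label{S: Halving}

We prove~\eqref{EQ: halving}, which reduces Problem~\ref{Pb: main} to
Problem~\ref{Pb: half}.
Let $\eta_-$ send $x_i$ to $y_i$ for $i\le0$ and fix the other generators
of $\cR$, including the $p_r$. Then $\eta=\eta_-\eta_+$.
As in~\cite{LLS}, extend $\omega$ to a ring involution of $\cR$ by
$\omega(x_i)=-x_{1-i}$ and $\omega(p_r)=(-1)^{r-1}p_r$.

\begin{proof}[Proof of~\eqref{EQ: halving}]
On generators one sees that $\omega s_i=s_{-i}\omega$,
$\omega\epsilon=\epsilon\omega$ and $\omega\eta_-=\eta_+\omega$.
Since $\omega(x_i-x_{i+1})=x_{-i}-x_{1-i}$, we get
$\omega\partial_i=\partial_{-i}\omega$. As $\neg s_i=s_{-i}$, this gives
$\omega\pair{v}{f}=\pair{\neg v}{\omega f}$, and in particular
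$\omega\bfS_\sigma=\bfS_{\neg\sigma}$. Therefore
\[
j^w_\lambda(\y)=\pair{w_\lambda}{\eta_-\eta_+\bfS_w}
=\sum_\sigma c^w_\sigma\pair{w_\lambda}{\eta_-\bfS_\sigma}
=\sum_\sigma c^w_\sigma\;\omega\pair{\neg w_\lambda}{\eta_+\bfS_{\neg\sigma}}.
\qedhere
\]
\end{proof}

\section{Slides and routes}

\subsection*{Preparation}
For $f\in\cR$, write $f(a_1,a_2,\dots)$ for the result of replacing $x_i$ by
$a_i$ for all $i\ge1$, leaving the other generators alone.
For $n\ge0$, $k\ge1$ and $t\in\Q[\y]$, define $\Q[\y]$-algebra maps
\[
P_nf:=f(y_1,\dots,y_n,x_1,x_2,\dots),\qquad
R^t_kf:=f(x_1,\dots,x_{k-1},t,x_k,x_{k+1},\dots).
\]
Then $P_0$ is the identity and $P_n=P_{n-1}R^{y_n}_n$. By~\eqref{EQ: free},
\begin{equation}\label{EQ: c and P}
c^w_v=\pair{v}{P_{n(w)}\bfS_w},\qquad\text{where }
n(w):=\max\bigl(\Des(w)\cup\{0\}\bigr).
\end{equation}
We will compute $\pair{v}{P_n\bfS_w}$ for all $v$, $w$ and $n$, by induction
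on $n$.

\subsection*{Example of the argument}
Take $v=s_0$, $w=s_1s_2$ and $n=2$. The obvious induction begins with
\[
R_2^{y_2}\bfS_{s_1s_2}=\bfS_{s_0s_1}+(y_2-y_1)\bfS_{s_1},
\]
and $y_2-y_1$ has the wrong sign. Instead, we first slide $y_2$ one place to the
right:
\[
f(y_1,y_2,x_1,\dots)=f(y_1,x_1,y_2,\dots)
+(y_2-x_1)\,(\partial_2f)(y_1,x_1,y_2,\dots).
\]
Put $f=\bfS_{s_1s_2}$. Neither $f$ nor $\partial_2f=\bfS_{s_1}$ involves
$x_3,x_4,\dots$, so Lemma~\ref{L: Monk} gives
\[
\pair{s_0}{P_2\bfS_{s_1s_2}}=\pair{s_0}{P_1\bfS_{s_1s_2}}
+(y_2-y_0)\pair{s_0}{P_1\bfS_{s_1}}+\pair{\id}{P_1\bfS_{s_1}}.
\]
The three brackets on the right are $0$, $1$ and $0$, so $c^w_v=y_2-y_0$.
This factor has type~3 because $v(1)\le0$.
In general, the first stage moves $y_n$ by
\[
d(v):=\#\{j>0: v(j)\le0\}
\]
places. When $v=w_\lambda$, this is the side of the Durfee square of $\lambda$.

\subsection*{Main arguments}
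The following objects record the terms created by moving one constant.

\begin{defn}\label{D: slide}
Let $k\ge1$, and let $v\doteq\bar v\pi$ be the $k$-sorting of $v$.
A \emph{$k$-slide} $S$ of $v$ consists of a possibly empty set
$J(S)=\{j_1<\dots<j_r\}\subset\Z_{\ge k}$ for which $s_{J(S)}\pi^{+1}$ is
length-additive, and a sequence $\bar v=v_0,v_1,\dots,v_r$ in which the $q$th
step is either
\begin{itemize}
\item a \emph{stay} at $j_q$, meaning $v_q=v_{q-1}$; or
\item a \emph{swap} at $j_q$, meaning
$v_q=v_{q-1}\tau_{i,j_q}\lessdot v_{q-1}$ for some $i<j_q$.
\end{itemize}
We set
\[
\head(S):=v_r,\qquad \tail(S):=s_{J(S)}\pi^{+1},\qquad
\wt_t(S):=\prod_{j:\ S\text{ stays at }j}(t-y_{\bar v(j)}).
\]
\end{defn}

The steps before the $q$th affect only positions less than $j_q$. Hence
\begin{equation}\label{EQ: untouched}
v_{q-1}(j)=\bar v(j)\quad\text{for all } j\ge j_q .
\end{equation}
In particular, a swap at $j$ exchanges the value $\bar v(j)$ with a larger value
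to its left.

\begin{defn}\label{D: route}
There is one \emph{$0$-route} from $v$ to $v$, of weight $1$, and there are no
other $0$-routes from $v$.
For $n\ge1$, an \emph{$n$-route} from $v$ to $w$ is a triple $A=(S,A',T)$ such
that:
\begin{enumerate}
\item $S$ is a $1$-slide of $v$ with $J(S)\subseteq\{1,\dots,d(v)\}$;
\item $A'$ is an $(n-1)$-route from $\head(S)$ to some permutation $u$;
\item $T$ is an $(n+d(v))$-slide of $u$ that has no stay at a position holding
the value $n$; equivalently, $\wt_{y_n}(T)\neq0$;
\item $w\doteq\head(T)\,\tail(T)\,\tail(S)^{+(n-1)}$.
\end{enumerate}
Its weight is $\wt(A):=\wt_{y_n}(S)\,\wt(A')\,\wt_{y_n}(T)$.
Let $\Rt_n(v,w)$ be the set of $n$-routes from $v$ to $w$, and put
$\Rt(v,w):=\Rt_{n(w)}(v,w)$.
\end{defn}

Only finitely many $n$-routes end at a given $w$.
Indeed, a permutation has finitely many length-additive factorizations with a
given number of factors, and a swap at a given position can be undone in finitely
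many ways. So $w$ leaves finitely many choices for $\tail(S)$, $T$ and $u$.
By induction there are finitely many for $A'$, and hence for $S$ and $v$.

\begin{exa}
Let $v=s_0=w_{(1)}$ and $w=s_0s_2$, which is not vexillary.
A $2$-route has the form $(S_2,(S_1,A_0,T_1),T_2)$, and there are two from $v$
to $w$. Each has a single step in total.
In one, $T_1$ stays at $2$; in the other, $S_2$ stays at $1$.
Theorem~\ref{T: main} gives
\[
c^{s_0s_2}_{s_0}=(y_1-y_2)+(y_2-y_0).
\]
This agrees with
$\eta_+\bfS_w=F_w=p_1^2
=s_{(2)}(\x\|\y)+s_{(1,1)}(\x\|\y)+(y_1-y_0)\,s_{(1)}(\x\|\y)$.
\end{exa}

The next two propositions, proved in the last subsection, solve
Problem~\ref{Pb: half}.

\begin{pro}\label{P: formula}
For $n\ge0$ and $v,w\in S_\Z$, we have
$\pair{v}{P_n\bfS_w}=\sum_{A\in\Rt_n(v,w)}\wt(A)$.
\end{pro}

\begin{pro}\label{P: positive}
Let $A\in\Rt_n(v,w)$.
\begin{itemize}
\item[(a)] The weight of $A$ is a product of distinct factors $y_i-y_j$ of types
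1 and 3, each with $1\le i\le n$.
\item[(b)] If $b\ge0$ and $v(j)>0$ for all $j>b$, then $w(n+j)>n$ for all $j>b$.
\end{itemize}
\end{pro}

\begin{proof}[Proof of Theorems~\ref{T: main} and~\ref{T: Anderson}]
The claims about $c^w_v$ follow from~\eqref{EQ: c and P},
Proposition~\ref{P: formula} and Proposition~\ref{P: positive}(a).
Substituting into~\eqref{EQ: halving} gives~\eqref{EQ: main}.
In each term, $\wt(A)$ has distinct factors of types 1 and 3, and
$\omega(\wt(B))$ has distinct factors of types 2 and 3.
So only a factor of type~3 can be repeated, and it occurs at most twice.
\end{proof}

\subsection*{Proofs}
Both stages of the induction use the same lemma.

\begin{lem}\label{L: slide}
Let $m\ge0$, $1\le k\le l$, $t\in\Q[\y]$ and $f\in\cR$. Then
\[
\pair{v}{P_mR^t_{m+k}f}
=\sum_S\wt_t(S)\pair{\head(S)}{P_mR^t_{m+l}\,\partial_{\tail(S)^{+m}}f},
\]
where $S$ runs over the $k$-slides of $v$ with $J(S)\subseteq[k,l)$.
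\end{lem}

\begin{proof}
For $j\ge1$ put $Q_j:=P_mR^t_{m+j}$, so that
\[
Q_jf=f(y_1,\dots,y_m,x_1,\dots,x_{j-1},t,x_j,x_{j+1},\dots).
\]
The definition of divided differences gives
\begin{equation}\label{EQ: relations}
\partial_iQ_j=Q_j\partial_{m+i+1}\quad(i\ge j),\qquad\qquad
Q_j=Q_{j+1}+(t-x_j)\,Q_{j+1}\partial_{m+j}.
\end{equation}
Let $v\doteq\bar v\pi$ be the $k$-sorting of $v$.
Move $\partial_\pi$ through $Q_k$ by the first relation, and then apply the
second relation for $j=k,\dots,l-1$ in turn. The result is
\[
\pair{v}{Q_kf}=\sum_{J\subseteq[k,l)}
\Bigl\langle\bar v,\ \prod_{j\in J}(t-x_j)\cdot
Q_l\,\partial_{s_J^{+m}}\,\partial_{\pi^{+(m+1)}}f\Bigr\rangle .
\]
The last two operators compose to $\partial_{(s_J\pi^{+1})^{+m}}$ if
$s_J\pi^{+1}$ is length-additive, and to $0$ otherwise.
Now remove the factors $t-x_j$ by Lemma~\ref{L: Monk}, in increasing order
of $j$. Its hypothesis holds at every step, by~\eqref{EQ: untouched} and because
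$\bar v$ increases on $\Z_{\ge k}$.
The first term in Lemma~\ref{L: Monk} is a stay at $j$, with weight
$t-y_{\bar v(j)}$, and the other terms are the swaps at $j$.
\end{proof}

\begin{cor}\label{C: full slide}
For $k\ge1$, $t\in\Q[\y]$ and $f\in\cR$,
\[
\pair{u}{R^t_kf}=\sum_T\wt_t(T)\pair{\head(T)}{\partial_{\tail(T)}f},
\]
where $T$ runs over all $k$-slides of $u$. Only finitely many terms are nonzero.
\end{cor}

\begin{proof}
By linearity we may take $f=\bfS_w$. Choose $l\ge k$ such that $w$ fixes
$\Z_{\ge l}$ pointwise. If $\partial_{\tail(T)}f\ne0$, then it equals
$\bfS_{w'}$ with $w\doteq w'\,\tail(T)$, and both factors fix $\Z_{\ge l}$
pointwise. So $J(T)\subseteq[k,l)$, and $R^t_l\bfS_{w'}=\bfS_{w'}$
by~\eqref{EQ: free}. The claim is now the case $m=0$ of Lemma~\ref{L: slide}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: formula}]
The case $n=0$ is $\pair{v}{\bfS_w}=\delta_{v,w}$. Let $n\ge1$ and $d=d(v)$.
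Apply Lemma~\ref{L: slide} with $(m,k,l,t)=(n-1,\,1,\,d+1,\,y_n)$, and expand
the argument of $P_{n-1}$ in the basis $\bfS_u$. This gives
\[
\pair{v}{P_n\bfS_w}=\sum_{S}\sum_u\wt_{y_n}(S)\,
\pair{\head(S)}{P_{n-1}\bfS_u}\,
\pair{u}{R^{y_n}_{n+d}\,\partial_{\tail(S)^{+(n-1)}}\bfS_w},
\]
where $S$ is as in Definition~\ref{D: route}(1).
By induction, the first bracket in the sum is the total weight of the routes $A'$
in~(2). By Corollary~\ref{C: full slide}, the second bracket is
\[
\sum_T\wt_{y_n}(T)\cdot
\epsilon\,\partial_{\head(T)}\,\partial_{\tail(T)}\,
\partial_{\tail(S)^{+(n-1)}}\bfS_w ,
\]
summed over the $(n+d)$-slides $T$ of $u$.
The factor after $\wt_{y_n}(T)$ is $1$ if~(4) holds and $0$ otherwise.
Condition~(3) only discards terms that are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: positive}]
We prove both parts together by induction on $n$, the case $n=0$ being trivial.
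Let $A=(S,A',T)$ and $u$ be as in Definition~\ref{D: route}.
Put $d=d(v)$ and $k=n+d$. Let $v\doteq\bar v\pi$ be the $1$-sorting of $v$, and
let $u\doteq\bar u\rho$ be the $k$-sorting of $u$.

(a) For $j\ge1$, we have $\bar v(j)\le0$ exactly when $j\le d$.
So the stays of $S$ contribute distinct factors $y_n-y_{\bar v(j)}$ of type~3.
The swaps of $S$ do not affect positions greater than $d$, so $\head(S)$ is
positive in those positions.
Part~(b) for $A'$, with $b=d$, now gives $u(j)\ge n$ for all $j\ge k$. Therefore
\begin{equation}\label{EQ: key}
n\le\bar u(k)<\bar u(k+1)<\cdots.
\end{equation}
The stays of $T$ contribute distinct nonzero factors $y_n-y_{\bar u(j)}$ with
$j\ge k$, and these have type~1 by~\eqref{EQ: key}.
The factors of $\wt(A')$ have first index less than $n$, so (a) follows.

(b) Call a value \emph{small} if it is at most $n$.
By~\eqref{EQ: key}, the small values of $\bar u$ lie in positions at most $k$.
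A swap at $j>k$ exchanges $\bar u(j)>n$ with a larger value, so it moves no small
value. If $k\in J(T)$, then the first step of $T$ leaves a value greater than $n$
in position $k$: a stay requires $\bar u(k)\ne n$, and a swap exchanges
$\bar u(k)\ge n$ with a larger value to its left.
Hence every position of a small value in $\head(T)$ is at most $k$ and is less
than every element of $J(T)$.

These positions are fixed by $\tail(T)=s_{J(T)}\rho^{+1}$, and
$s_{J(S)}^{+(n-1)}$ only permutes positions in $[n,k]$. So the permutation
\[
w':=\head(T)\,\tail(T)\,s_{J(S)}^{+(n-1)}
\]
satisfies $w'(i)>n$ for all $i>n+d$. By Definition~\ref{D: route}(4), we have
$w=w'\pi^{+n}$.
Finally, let $j>b$. Then $\pi(j)\ge1$ and $\bar v(\pi(j))=v(j)>0$, which forces
$\pi(j)>d$. Thus $w(n+j)=w'(n+\pi(j))>n$.
\end{proof}

\end{document}
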